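\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathbb{O}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\itr}{\mathsf{I}}
\newcommand{\ytr}{\mathsf{Y}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\subst}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
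\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cosk}{cosk}

\title{Opetopic shapes are a localisation of opetopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ho Thanh and Leena Subramaniam proved that opetopic algebras, which include
categories and planar operads, are the opetopic sets satisfying a Segal
condition. We derive this nerve theorem from a stronger statement about the
indexing categories: the functor from opetopes to opetopic shapes is a
localisation of $\infty$-categories. In particular, inverting the target
embeddings between opetopes of dimension at least $2$ produces the simplex
category. The comparison thus needs no Segal condition and holds with values in
any $\infty$-category. We determine exactly how many dimensions of opetopes are
needed for presheaves of $r$-types, with and without the Segal condition. We
also show that opetopic \emph{sets} model all simplicial spaces, and we extend
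the localisation theorem to opetopes over any $\infty$-operad.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This paper asks how much of a simplicial or dendroidal object can be seen on
opetopes. Take for instance a simplicial set $Z$. It determines an opetopic set
whose points and arrows are those of $Z$, whose $2$-cells with $m$ inputs are
the $m$-simplices of $Z$, and in which a cell of any higher shape is the same
thing as its target. If $Z$ is the nerve of a category, the opetopic nerve
theorem says that nothing is lost, and it characterises the result using
opetopes of dimension at most $3$. The same holds for $n$-dimensional opetopic
algebras, with $n+2$ in place of $3$.

Two hypotheses are present here: $Z$ takes values in sets, and it satisfies the
Segal condition. We remove both. The dimension of the opetopes required then
grows as follows, and none of the finite entries can be lowered.

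\medskip
\begin{center}
\begin{tabular}{c|cccc}
Values & sets & groupoids & $r$-types & spaces \\ \hline
With the Segal condition & $n+2$ & $n+3$ & $n+r+2$ & $\infty$ \\
Without it & $n+3$ & $n+4$ & $n+r+3$ & $\infty$
\end{tabular}
\end{center}

\subsection{Context}

Opetopes were introduced by Baez and Dolan \cite{BD}, and organised into a
category $\OO$ by Cheng \cite{Cheng} and Ho Thanh \cite{HT}. For $k\le n$, Ho
Thanh and Leena Subramaniam \cite{HL1} define a category $\Alg_{k,n}$ of
$k$-coloured $n$-dimensional opetopic algebras. Categories are the case
$(1,1)$, and coloured planar operads the case $(1,2)$. Their main theorem
\cite[\S4.5]{HL1} is an equivalence
\begin{equation}\label{eq:source}
\Alg_{k,n}\simeq \mathsf{A}_{k,n}^{-1}\Psh(\OO),
\end{equation}
where $\mathsf{A}_{k,n}$ consists of the maps $\emptyset\to O[\omega]$ for
$\dim\omega<n-k$ and the spine inclusions $S[\omega]\to O[\omega]$ for
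$\dim\omega\ge n+1$.

The proof uses a category $\Lambda_{k,n}$ of free algebras, called
\emph{opetopic shapes}, and a functor $\dot h:\OO_{n-k,n+2}\to\Lambda_{k,n}$
defined on the opetopes of dimension $n-k$ to $n+2$. Here $\Lambda_{1,1}$ is
the simplex category $\Delta$, and $\Lambda_{1,2}$ is the planar dendroidal
category $\Omega_{\mathrm{pl}}$. Although $\dot h$ is neither full nor
faithful, it induces an equivalence between Segal presheaves of sets.

\subsection{Contributions}

Let $1\le k\le n$. The functor $\dot h$ extends to all dimensions, and our main
result (Theorem~\ref{th:main}) is that the extension $h$ induces an equivalence
of $\infty$-categories
\[
\OO_{\ge n-k}[\WW^{-1}]\simeq\Lambda_{k,n}.
\]
The set $\WW$ consists of the target embeddings into opetopes of dimension at
least $n+2$, and of the spine inclusions of the $(n+1)$-opetopes with at most
one node. If the lowest dimensions are discarded, only target embeddings are
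needed (Corollary~\ref{cor:targets}):
\[
\OO_{\ge2}[\tgt^{-1}]\simeq\Delta,\qquad\qquad
\OO_{\ge3}[\tgt^{-1}]\simeq\Omega_{\mathrm{pl}}.
\]
Restricting to Segal objects gives \eqref{eq:source}, for all $0\le k\le n$,
with values in any $\infty$-category with finite limits
(Theorem~\ref{th:nerve}). The bounds in the table and their optimality are
Theorem~\ref{th:sharp}.

It is not even necessary to pass from opetopic sets to opetopic spaces. By
Theorem~\ref{th:sets} and Corollary~\ref{cor:sets}, the $\infty$-category of
all simplicial spaces is a localisation of the ordinary category
$\Psh(\OO_{\ge2})$. Likewise $\Psh(\OO)$ and $\Psh(\OO_{\ge1})$ model
$\infty$-categories and planar $\infty$-operads.

The theorems just listed are proved for the opetopes over an arbitrary
polynomial monad. Theorem~\ref{th:symmetric} extends the case $k=1$ of the
localisation and nerve theorems to symmetric operads and $\infty$-operads.

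\subsection{Outline}

Section~\ref{sec:trees} contains the combinatorics of trees. In
Section~\ref{sec:opetopes} we recall opetopes and show that a truncated
presheaf which inverts enough target embeddings is coskeletal.
Section~\ref{sec:nerve} is the heart of the paper. There the categories of
shapes are arranged into a tower of localisations, whose stages contain larger
and larger parts of $\OO$, and coskeletality allows us to pass to the limit.
Section~\ref{sec:sets} treats opetopic sets, and Section~\ref{sec:symmetric}
treats symmetries. Two inductions on trees are deferred to
Appendix~\ref{sec:appendix}.

\subsection{Related work}

Walde \cite{Walde} proved that $\Delta$ is an $\infty$-categorical localisation
of $\Omega_{\mathrm{pl}}$. Burkin \cite{Burkin} generalised this to the
category of trees over an operad, which localises to the twisted arrow category
of that operad. A single step of our tower is essentially their theorem, and
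Lemma~\ref{lem:padding} and Proposition~\ref{prop:step} follow Walde's method.
What we add is the passage from the tower to the category of opetopes, which
has no degeneracies.

Quillen equivalences relating opetopic spaces to $\infty$-categories and planar
$\infty$-operads are announced in \cite[\S1.4]{HL1} for a second paper, which
we have not seen. They follow from our results
(Corollary~\ref{cor:quillen}), but the statement is due to those authors. The
third paper of their series \cite{HL3} concerns presheaves on the categories of
shapes. The Segal condition on opetopic spaces is the counterpart of the
fibrancy condition of Finster, Allioux and Sozeau \cite{FAS}, who treat
$\infty$-groupoids inside type theory. For the dendroidal description of
homotopy algebras that we use when $k=0$, see \cite{BM,HM}.

\subsection{Preliminary category theory}

We use the language of \cite{HTT}. Localisations are $\infty$-categorical
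unless we say otherwise. We write $\Spc$ for spaces, $\PP(C)$ for presheaves of
spaces on $C$, $\Psh(C)\subseteq\PP(C)$ for presheaves of sets, and $y$ for the
Yoneda embedding. A functor $F$ induces adjoint functors
$F_!\dashv F^*\dashv F_*$ on presheaves of spaces.

Let $W$ be a set of morphisms of $C$. A presheaf is \emph{$W$-local} if it
inverts $W$. The $W$-local presheaves form the reflective subcategory
$\PP(C[W^{-1}])$ of $\PP(C)$, and the maps inverted by the reflection are the
\emph{$W$-equivalences}.

\begin{lemma}\label{lem:criterion}
Let $F:C\to D$ be an essentially surjective functor between small
$\infty$-categories which inverts $W$. The following are equivalent.
\begin{enumerate}
\item $F$ is a localisation at $W$.
\item For every $r\ge0$, $F^*$ is an equivalence from $r$-truncated presheaves
on $D$ to $r$-truncated $W$-local presheaves on $C$.
\item For every $c\in C$, the map $y(c)\to F^*y(Fc)$ is a $W$-equivalence.
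\end{enumerate}
These conditions hold if, for every $d\in D$, the functor
$C\times_D D_{/d}\to D_{/d}$ is a localisation at the preimage of $W$.
\end{lemma}

\begin{proof}
Let $G:C[W^{-1}]\to D$ be the induced functor. Condition (1) says that each
$\eta_c:y(c)\to G^*y(Gc)$ is an equivalence. As $\eta_c$ is the reflection of
the map in (3), conditions (1) and (3) are equivalent. Clearly (1) implies (2).
The $r$-truncation of $\eta_c$ is a component of the unit of the adjunction
between $r$-truncated presheaves with right adjoint $G^*$. So under (2) all
truncations of $\eta_c$ are equivalences, and hence so is $\eta_c$.

For the last claim, put $d=Fc$ and let $p:C\times_D D_{/d}\to C$ be the
projection. By (3), the map $y(c,\mathrm{id})\to1$ is a $p^{-1}W$-equivalence.
Since $p^*$ preserves local presheaves, $p_!$ sends this map to a
$W$-equivalence. Its image is $y(c)\to F^*y(d)$.
\end{proof}

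We shall also use that a section of a $j$-truncated map is $(j-1)$-truncated,
being a base change of its diagonal. For $j\le-2$, a $j$-truncated map means an
equivalence.

\section{Polynomial monads and trees}\label{sec:trees}

We refer to \cite{Kock,KJBM} and \cite[\S2]{HL1} for the basic facts recalled
in this section.

\subsection{Trees}

Polynomial monads are finitary and over sets. An operation $b$ has a finite set
$b^\bullet$ of inputs, with colours $\src_pb$ for $p\in b^\bullet$, and an
output colour $\tgt b$. A morphism of polynomial monads may change colours, and
it is bijective on the inputs of each operation.

A tree $T$ generates a free polynomial monad $T^\star$. Its colours are the
edges of $T$ and its operations are the subtrees, single edges being the
identities. Trees and monad morphisms $S^\star\to T^\star$ form the dendroidal
category $\Omega$ of \cite{MW}. Concretely, a morphism is a function on edges
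that takes the output of each node to the root of some subtree, and its inputs
bijectively to the leaves of that subtree. It is \emph{active} if it takes the
maximal subtree to the maximal subtree.

\begin{definition}[$M$-tree]
Let $M$ be a polynomial monad. An \emph{$M$-tree} is a morphism
$T^\star\to M$, up to isomorphism. Equivalently, it is a tree whose edges and
nodes are compatibly decorated by colours and operations of $M$. We let
$\Omega^M$ be a skeleton of $\Omega/M$. The \emph{target} $\tgt T$ of an
$M$-tree is the image in $M$ of its maximal subtree. We identify the leaves of
$T$ with the inputs of $\tgt T$.
\end{definition}

An $M$-tree has no non-trivial automorphism, so the only isomorphisms of
$\Omega^M$ are identities. It also follows that for a morphism $A\to M$, the
set $\Hom_M(T^\star,A)$ is the set of \emph{lifts} of $T$, that is, of
$A$-trees lying over $T$.

We write $\itr_x$ for the single edge of colour $x$, $\ytr_b$ for the corolla
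on $b$, and $S\circ_lT$ for the result of grafting $T$ on the leaf $l$ of $S$.
Every tree arises from its root edge by grafting corollas. For each $T$ there
is exactly one active morphism $a_T:\ytr_{\tgt T}\to T$. An active morphism
$f:S\to T$ satisfies $fa_S=a_T$, so a functor inverting every $a_T$ inverts all
active morphisms.

\subsection{The Baez--Dolan construction}

The polynomial monad $M^+$ has the operations of $M$ as colours and the
$M$-trees as operations. The inputs of a tree are its nodes, and its output is
its target. Composition is the substitution $\nu\subst_p\mu$ of a tree $\mu$
for a node $p$ of $\nu$ decorated by $\tgt\mu$. The construction is functorial
in $M$. Targets of $M^+$-trees are computed by
\begin{equation}\label{eq:target}
\tgt\,\itr_b=\ytr_b,\qquad\qquad
\tgt(\xi\circ_l\ytr_\mu)=(\tgt\xi)\subst_l\mu .
\end{equation}
Substitution can be undone. If $\mu$ is a subtree of $\nu$, there is a unique
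pair $(\bar\nu,p)$ such that $\nu=\bar\nu\subst_p\mu$ with $\mu$ in the given
position. We say that $\bar\nu$ is obtained by \emph{contracting} $\mu$. When
$\mu$ is an edge, this inserts a node decorated by an identity.

\begin{lemma}\label{lem:lifts}
Let $A\to M$ be a morphism and $\xi$ an $M^+$-tree. Taking targets is a
bijection
\[
\Hom_{M^+}(\xi^\star,A^+)\longrightarrow\Hom_M((\tgt\xi)^\star,A),
\]
natural in $A$.
\end{lemma}

\begin{proof}
This is an induction on $\xi$, given in Appendix~\ref{sec:appendix}.
\end{proof}

\begin{definition}[Target functor]
By the Yoneda lemma, there is a unique functor $\tau:\Omega^{M^+}\to\Omega^M$
with $\tau\xi=\tgt\xi$ for which this bijection is natural in $\xi$.
Restriction along an active morphism does not change the target of an
$A^+$-tree, so $\tau$ sends active morphisms to identities. For
$\nu\in\Omega^M$, let $B_\nu$ be the category of $M^+$-trees with target $\nu$
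and active morphisms. It has the initial object $\ytr_\nu$, and
$\xi\mapsto(\xi,\mathrm{id}_\nu)$ makes it a subcategory of the comma category
$\tau/\nu$.
\end{definition}

\begin{lemma}[cf.\ \cite{Walde,Burkin}]\label{lem:padding}
For every object $z$ of $\tau/\nu$, the category $z/B_\nu$ has an initial
object.
\end{lemma}

\begin{proof}
Put $P=(\nu^\star)^+$. Lemma~\ref{lem:lifts} identifies $\tau/\nu$ with
$\Omega^P$. The colours of $P$ are the subtrees of $\nu$, and its operations
are the $\nu^\star$-trees. A $\nu^\star$-tree whose nodes are all decorated by
corollas is just a subtree inclusion into $\nu$. So for each subtree $\mu$
there is exactly one such $\nu^\star$-tree with target $\mu$, which we call
$\gamma_\mu$. The category $B_\nu$ consists of the $P$-trees with target
$\gamma_\nu$ and their active morphisms.

We claim that for every operation $c$ of $P$ there is a unique tuple
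$(a,p,(b_q)_{q\in c^\bullet})$ such that substituting the $b_q$ into $c$, and
the result into the node $p$ of $a$, gives $\gamma_\nu$. Indeed, the nodes of
$b_q$ survive in $\gamma_\nu$, so they are decorated by corollas. This forces
$b_q=\gamma_{\src_qc}$, and substituting these into $c$ gives
$\gamma_{\tgt c}$. The latter occurs exactly once as a subtree of $\gamma_\nu$,
and $(a,p)$ must be obtained by contracting it. Conversely, these choices work.

Now let $z$ be a $P$-tree with target $c$. Graft $\ytr_{b_q}$ on each leaf $q$
of $z$, and graft the result on the leaf $p$ of $\ytr_a$. This gives a tree
$\hat z\in B_\nu$ containing $z$. Let $g:z\to\xi$ be any morphism with
$\xi\in B_\nu$. It sends the maximal subtree of $z$ to a subtree $R$ with
target $c$. There is a unique way to obtain $\xi$ by grafting trees $\beta_q$
on the leaves of $R$, and the result on a leaf $l$ of a tree $\alpha$. By the
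claim, $(\tgt\alpha,l,(\tgt\beta_q))=(a,p,(b_q))$. Hence $g$ extends to an
active morphism $\hat z\to\xi$ that sends the new nodes to $\alpha$ and the
$\beta_q$. Any active extension of $g$ yields such a decomposition of $\xi$, so
the extension is unique.
\end{proof}

\section{Opetopes}\label{sec:opetopes}

Fix a polynomial monad $M$. Put $M^{(0)}=M$ and $M^{(j+1)}=(M^{(j)})^+$.

\subsection{Opetopes over a polynomial monad}

An \emph{opetope of dimension $j$} over $M$ is a colour of $M^{(j)}$. For
$j\ge1$ it is thus an operation of $M^{(j-1)}$, and for $j\ge2$ an
$M^{(j-2)}$-tree. A $j$-opetope $\phi$ gives a $(j+1)$-opetope $\ytr_\phi$, the
identity operation on $\phi$, and a $(j+2)$-opetope $\itr_\phi$ with target
$\ytr_\phi$.

\begin{definition}[Category of opetopes]
The category $\OO^M$ has the opetopes as objects. It is generated by the
\emph{target embeddings} $\tgt:\tgt\omega\to\omega$ and the \emph{source
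embeddings} $\src_p:\src_p\omega\to\omega$, with one relation for each edge $e$
of each opetope $\omega$ of dimension at least $2$. Seen from above, $e$
determines a path of length two ending at $\omega$. This path is $\src_p\tgt$
if $e$ is the output of a node $p$, and $\tgt\src_e$ if $e$ is a leaf. Seen
from below, $e$ determines the path $\src_p\src_e$ if it is an input of a node
$p$, and $\tgt\tgt$ if it is the root. The relation equates these two paths.
\end{definition}

Each path of length two occurs in exactly one relation, so the morphisms of
codimension $2$ into $\omega$ correspond to its edges. The relation for
$\itr_\phi$ reads $\tgt\src=\tgt\tgt$. The full subcategory $\OO^M_{\ge j}$ is
$\OO^{M^{(j)}}$, with dimensions shifted by $j$.

Let $\ZZ^0$ be the identity monad on sets and $\ZZ^j=(\ZZ^0)^{(j)}$. For
$M=\ZZ^0$ the relations are the four families of \cite[\S3.3]{HL1}. Hence
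$\OO^{\ZZ^j}=\OO_{\ge j}$.

\begin{definition}[The sets $\WW_k$]
For $k\ge0$, let $\WW_k$ consist of the morphisms
\[
\tgt:\tgt\omega\to\omega\ \ (\dim\omega\ge k+2),\qquad
\src:\psi\to\ytr_\psi\ \ (\dim\psi=k),\qquad
\tgt\tgt:\phi\to\itr_\phi\ \ (\dim\phi=k-1).
\]
\end{definition}

By the relation $\tgt\src=\tgt\tgt$ and 3-for-2, a $\WW_k$-local presheaf is
$\WW_{k+1}$-local, hence $\WW_j$-local for all $j\ge k$. For the same reason, a
presheaf inverting all target embeddings is $\WW_0$-local.

\subsection{Spines}

Write $O[\omega]$ for the representable presheaf at $\omega$. Removing its top
cell gives the \emph{boundary} $\partial O[\omega]$. If $\dim\omega\ge1$,
removing also the cell $\tgt\omega$ gives the \emph{spine} $S[\omega]$. For
ordinary opetopic sets, statements (1)--(3) below are in \cite[\S3.4]{HL1}. The
last sentence needs an argument, since $O[\tgt\psi]\to O[\psi]$ need not be
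injective.

\begin{lemma}\label{lem:spines}
Let $\omega$ have dimension $m\ge1$.
\begin{enumerate}
\item $\partial O[\omega]=S[\omega]\sqcup_{\partial O[\tgt\omega]}O[\tgt\omega]$.
\item If $m=1$, then $S[\omega]=\coprod_pO[\src_p\omega]$. If $m\ge2$, then
$S[\omega]$ is the colimit of the representables at the nodes and edges of
$\omega$. Thus
\[
S[\itr_\phi]=O[\phi],\qquad
S[\omega'\circ_l\ytr_\psi]=S[\omega']\sqcup_{O[\tgt\psi]}O[\psi].
\]
\item If $m\ge2$, then $S[\tgt\omega]\to S[\omega]$ is a finite composite of
pushouts of spine inclusions of $(m-1)$-opetopes. In particular,
$O[\tgt\omega]\to O[\omega]$ is bijective in dimensions $\le m-3$.
\end{enumerate}
All these colimits are also colimits in $\PP(\OO^M)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{sec:appendix}.
\end{proof}

Let $\EE$ be an $\infty$-category with finite limits, and $X$ an $\EE$-valued
presheaf on $\OO^M$. For a finite opetopic set $K$, let $X(K)$ be the limit of
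$X$ over the category of elements of $K$. This is a finite limit. By the Yoneda
lemma, $X(-)$ takes the colimits of Lemma~\ref{lem:spines} to limits.

\begin{definition}[Segal condition]
The presheaf $X$ is \emph{Segal above $k$} if $X(\omega)\to X(S[\omega])$ is an
equivalence whenever $\dim\omega\ge k+1$.
\end{definition}

For a presheaf on $\OO^M_{\le m}$, we define this condition and
$\WW_k$-locality using only the opetopes of dimension at most $m$.

\subsection{The tree of an opetope}

A morphism $A\to M$ induces a functor $\OO^A\to\OO^M$ that is bijective on the
generators into each object and on the relations between them. It is therefore
a discrete fibration, and we write $NA$ for the corresponding presheaf. Put
\[
\theta\omega=\itr_\omega,\ \ \ytr_\omega,\ \ \omega,\ \ \theta(\tgt\omega)
\qquad\text{for}\qquad
\dim\omega=0,\ \ 1,\ \ 2,\ \ \ge3
\]
respectively. By Lemma~\ref{lem:lifts}, the map
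$(NA)_\omega\to(NA)_{\tgt\omega}$ is bijective when $\dim\omega\ge3$. So for
every $\omega$ we have, naturally in $A$,
\begin{equation}\label{eq:theta}
(NA)_\omega\cong\Hom_M((\theta\omega)^\star,A).
\end{equation}
By the Yoneda lemma, this makes $\theta=\theta^M$ a functor
$\OO^M\to\Omega^M$. It sends $\WW_1$ to identities. If $\dim\omega=2$, it sends
the source embeddings of $\omega$ to the inclusions of its corollas, and the
target embedding to $a_\omega$.

\begin{lemma}\label{lem:theta}\leavevmode
\begin{enumerate}
\item The restriction of $\theta^M$ to $\OO^M_{\ge1}=\OO^{M^+}$ is
$\tau\theta^{M^+}$.
\item If $\dim\phi=0$, then
$\OO^M(\phi,\omega)\to\Omega^M(\itr_\phi,\theta\omega)$ is bijective.
\item For $A\to M$, the functor $\theta^A$ is the base change of $\theta^M$
along $\Omega^A\to\Omega^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $\omega$, both functors represent
$A\mapsto(N(A^+))_\omega=(NA)_\omega$. They are therefore isomorphic, and hence
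equal.

(2) The codomain is the set of edges of $\theta\omega$ of colour $\phi$. The
claim follows from the presentation if $\dim\omega\le2$, and then in general
from Lemma~\ref{lem:spines}(3).

(3) The category $\Omega^A$ is the category of elements of
$T\mapsto\Hom_M(T^\star,A)$. So by \eqref{eq:theta}, the base change is a
functor $\OO^A\to\Omega^A$. For $B\to A$, the lifts to $B$ of an $A$-opetope
over $\omega$ form a fibre of $(NB)_\omega\to(NA)_\omega$. This shows that the
base change has the property \eqref{eq:theta} characterising $\theta^A$.
\end{proof}

\subsection{Coskeleta}\label{sec:coskeleta}

A presheaf $X$ is \emph{$m$-coskeletal} if the \emph{matching map}
$b_\omega:X(\omega)\to X(\partial O[\omega])$ is an equivalence whenever
$\dim\omega>m$. Equivalently, $X$ is right Kan extended from $\OO^M_{\le m}$.

\begin{proposition}\label{prop:cosk}
Let $k,r\ge0$, and let $\EE$ have finite limits and $r$-truncated mapping
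spaces. Let $X$ be an $\EE$-valued presheaf on $\OO^M$.
\begin{enumerate}
\item If $m\ge k+r+2$, then $X$ is Segal above $k$ if and only if it is
$m$-coskeletal and its restriction to $\OO^M_{\le m}$ is Segal above $k$.
\item If $m\ge k+r+3$, then $X$ is $\WW_k$-local if and only if it is
$m$-coskeletal and its restriction to $\OO^M_{\le m}$ is $\WW_k$-local.
\end{enumerate}
\end{proposition}

\begin{proof}
Every map in $\EE$ is $r$-truncated. By Lemma~\ref{lem:spines}(1),
\[
X(\partial O[\omega])=X(S[\omega])\times_{X(\partial O[\tgt\omega])}X(\tgt\omega).
\]
Call the two projections $p_\omega$ and $q_\omega$. They depend only on the
values of $X$ in dimensions $<\dim\omega$.

(1) Let $\dim\omega=k+1+i$, and suppose that $X$ is Segal above $k$ in
dimensions $<\dim\omega$. We claim that $p_\omega$ is $(r-i)$-truncated. This
is clear for $i=0$. For $i>0$, the composite $p_{\tgt\omega}b_{\tgt\omega}$ is
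an equivalence. So $b_{\tgt\omega}$ is, up to equivalence, a section of an
$(r-i+1)$-truncated map. The claim follows, since $p_\omega$ is a base change
of $b_{\tgt\omega}$.

If $\dim\omega>m$, then $i\ge r+2$ and $p_\omega$ is an equivalence. The Segal
condition at $\omega$ then says exactly that $b_\omega$ is an equivalence. We
conclude by induction on $\dim\omega$.

(2) Let $\dim\omega=k+2+i$, and suppose that $X$ is $\WW_k$-local in dimensions
$<\dim\omega$. We claim that $q_\omega$ is $(r-i)$-truncated. Again this is
clear for $i=0$. For $i>0$, the map $q_\omega$ is a base change of
$\sigma:X(S[\omega])\to X(\partial O[\tgt\omega])$. The composite
$q_{\tgt\omega}\sigma$ is restriction to the root edge of $\omega$. By
Lemma~\ref{lem:spines}(2) it is a composite of base changes of maps
$X(\psi)\to X(\tgt\psi)$ with $\dim\psi=k+1+i$, so it is an equivalence. Thus
$\sigma$ is, up to equivalence, a section of $q_{\tgt\omega}$, and the claim
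follows.

If $\dim\omega>m$, then $q_\omega$ is an equivalence. So $X$ inverts the target
embedding of $\omega$ exactly when $b_\omega$ is an equivalence, and we
conclude as before.
\end{proof}

\section{The opetopic nerve}\label{sec:nerve}

\subsection{Opetopic shapes}

Write $\Omega_j=\Omega^{M^{(j)}}$. Its objects are the $(j+2)$-opetopes, and we
have functors $\theta_j:\OO^M_{\ge j}\to\Omega_j$ and
$\tau:\Omega_{j+1}\to\Omega_j$. Let $\mathcal G$ be the Grothendieck
construction of this tower. Its objects are the pairs $(j,T)$ with
$T\in\Omega_j$, and we call $j$ the \emph{level}. A morphism $(i,S)\to(j,T)$ is
a morphism $S\to\tau^{j-i}T$ if $i\le j$, and there are none if $i>j$.

Send $\omega$ to $(\dim\omega,\itr_\omega)$, and $f:\psi\to\omega$ to
$\theta_{\dim\psi}(f)$. By Lemma~\ref{lem:theta}(1) this is a functor
$\OO^M\to\mathcal G$, and by Lemma~\ref{lem:theta}(2) it is fully faithful. We
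treat it as an inclusion.

\begin{definition}[Opetopic shapes]
For $k\ge1$, let $\Lambda_k=\Lambda^M_k$ be the full subcategory of
$\mathcal G$ on $\OO^M_{\le k-2}$ and all the objects of level $k-1$. It
contains $\OO^M_{\le k-1}$. The inclusion in $\mathcal G$ of the levels
$\le k-1$ has a right adjoint, which applies a power of $\tau$ to the objects
of higher level. This right adjoint restricts to functors
\[
h_k:\OO^M\longrightarrow\Lambda_k,\qquad\qquad
\rho_k:\Lambda_{k+1}\longrightarrow\Lambda_k .
\]
\end{definition}

Both functors are surjective on objects, and $h_k=\rho_kh_{k+1}$. On
$\OO^M_{\ge k-1}$ we have $h_k=\theta_{k-1}$, so $h_k$ sends $\WW_k$ to
identities. In particular $\Lambda_1=\Omega^M$ and $h_1=\theta$. By adjunction,
for $\dim\psi\le k-1$ we have
\begin{equation}\label{eq:homs}
\OO^M(\psi,\omega)\cong\Lambda_k(\psi,h_k\omega),\qquad
\Lambda_{k+1}(\psi,\lambda)\cong\Lambda_k(\psi,\rho_k\lambda).
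\end{equation}

\begin{lemma}
Let $1\le k\le n$ and $M=\ZZ^{n-k}$. Then $\Lambda^M_k$ is equivalent to the
category $\Lambda_{k,n}$ of \cite[\S4.4]{HL1}, and $h_k$ extends $\dot h$.
\end{lemma}

\begin{proof}
In this proof dimensions are taken in $\OO$. By definition, $\Lambda_{k,n}$
consists of the free algebras on the representables of $\OO_{n-k,n}$ and on the
spines of $(n+1)$-opetopes. The representables of dimension $n-1$ and $n$ are
themselves such spines. The free algebra on $X$ agrees with $X$ below dimension
$n$. Its $n$-cells are the maps $S[\mu]\to X$ with $\dim\mu=n+1$, and they are
composed by substitution.

For $X=S[\nu]$, Lemma~\ref{lem:spines}(2) identifies these $n$-cells with the
subtrees of $\nu$. The same lemma then identifies the maps from $S[\nu']$ to
this free algebra with the morphisms $\nu'\to\nu$ of $\Omega^{\ZZ^{n-1}}$.

Let $\dim\psi\le n-2$. In both categories there is no morphism $\nu\to\psi$,
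and the morphisms $\psi\to\nu$ are the cells of $O[\nu]$ of shape $\psi$. Such
a cell is a face of some edge $e$ of $\nu$. In both categories, composing it
with $f:\nu\to\nu'$ gives the same face of $f(e)$. So the categories are
equivalent.

Finally, $h_k$ and $\dot h$ agree on generators. The only case not described
after \eqref{eq:theta} is $\src_p:\src_p\xi\to\xi$ with $\dim\xi=n+2$. Under
both functors, it sends a node $q$ of $\src_p\xi$ to the subtree of $\tgt\xi$
which is the target of the branch of $\xi$ above the input $q$ of $p$.
\end{proof}

\subsection{The localisation theorem}

We first treat one step of the tower.

\begin{proposition}\label{prop:step}
For $k\ge1$, the functor $\rho_k$ is a localisation at $h_{k+1}(\WW_k)$. The
functor $\tau:\Omega_k\to\Omega_{k-1}$ is a localisation at the active
morphisms.
\end{proposition}

\begin{proof}
Write $\rho=\rho_k$, and let $F\in\PP(\Lambda_{k+1})$ invert $h_{k+1}(\WW_k)$.
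For $\xi\in\Omega_k$, the morphism $a_\xi$ is the image of the target embedding
of the $(k+2)$-opetope $\xi$. So $F$ inverts all active morphisms. We show that
the counit $\rho^*\rho_*F\to F$ is an equivalence.

Let $\nu\in\Omega_{k-1}$. The inclusion $B_\nu\to\rho/\nu$ is cofinal, because
each category $z/B_\nu$ has an initial object. When $z$ lies over $\Omega_k$
this is Lemma~\ref{lem:padding}. Otherwise $z$ lies over $\OO^M_{\le k-1}$, and
\eqref{eq:homs} gives $z/B_\nu\cong B_\nu$. Therefore
\[
(\rho_*F)(\nu)\simeq\lim_{B_\nu^\op}F\simeq F(\xi)
\qquad\text{for every }\xi\in B_\nu,
\]
since $B_\nu$ is weakly contractible and $F$ inverts its morphisms. So the
counit is an equivalence on $\Omega_k$. It is then an equivalence at each
$(k-1)$-opetope $\phi$, because both $F$ and $\rho$ invert
$h_{k+1}(\tgt\tgt):\phi\to\ytr_{\itr_\phi}$. At an opetope $\psi$ of smaller
dimension it is an equivalence because $\rho/\psi$ has the terminal object
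$\psi$.

The functor $\rho^*$ is conservative and takes values in local presheaves. By a
triangle identity, the unit is an equivalence as well. Hence $\rho^*$ is an
equivalence onto the local presheaves, and Lemma~\ref{lem:criterion} applies.
Omitting the objects of $\OO^M_{\le k-1}$ from this argument proves the
statement about $\tau$.
\end{proof}

\begin{theorem}[Localisation theorem]\label{th:main}
For every polynomial monad $M$ and every $k\ge1$, the functor
$h_k:\OO^M\to\Lambda_k^M$ is a localisation at $\WW_k$. That is, for every
$\infty$-category $\EE$, restriction along $h_k$ identifies $\EE$-valued
presheaves on $\Lambda^M_k$ with $\WW_k$-local $\EE$-valued presheaves on
$\OO^M$. In particular, $\Lambda_{k,n}$ is a localisation of $\OO_{\ge n-k}$
for $1\le k\le n$.
\end{theorem}

\begin{proof}
We check condition (2) of Lemma~\ref{lem:criterion}. Fix $r\ge0$, choose
$l\ge k+r+3$, and write $h=h_{l+1}$. A $\WW_k$-local presheaf is $\WW_j$-local
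for $j\ge k$. So by repeated use of Proposition~\ref{prop:step}, the composite
$\Lambda_{l+1}\to\Lambda_k$ is a localisation at $h(\WW_k)$. It remains to show
that $h^*$ is an equivalence from $r$-truncated $h(\WW_k)$-local presheaves to
$r$-truncated $\WW_k$-local presheaves.

Let $\iota:\OO^M_{\le l}\to\OO^M$ and
$\kappa=h\iota:\OO^M_{\le l}\to\Lambda_{l+1}$ be the inclusions. By
\eqref{eq:homs} we have $\iota^*y(\omega)\cong\kappa^*y(h\omega)$ for every
$\omega$. The formula for right Kan extensions then shows that the canonical
map
\begin{equation}\label{eq:mate}
h^*\kappa_*\longrightarrow\iota_*
\end{equation}
is an equivalence.

Let $X$ be $r$-truncated and $\WW_k$-local. By
Proposition~\ref{prop:cosk}(2),
\[
X\simeq\iota_*\iota^*X\simeq h^*\kappa_*\iota^*X .
\]
The presheaf $\kappa_*\iota^*X$ is $r$-truncated, and it inverts $h(\WW_k)$
because $X$ inverts $\WW_k$. This proves essential surjectivity.

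Now let $Z\in\PP(\Lambda_{l+1})$ be $r$-truncated and $h(\WW_k)$-local. By
\eqref{eq:mate}, $h^*$ sends the unit $Z\to\kappa_*\kappa^*Z$ to the unit
$h^*Z\to\iota_*\iota^*h^*Z$, which is an equivalence by
Proposition~\ref{prop:cosk}(2). Since $h^*$ is conservative,
$Z\simeq\kappa_*\kappa^*Z$. For every $Z'$ we thus obtain
\[
\Map(Z',Z)\simeq\Map(\kappa^*Z',\kappa^*Z)\simeq\Map(h^*Z',h^*Z).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:targets}
The functor $\theta:\OO^M_{\ge2}\to\Omega^M$ is a localisation at the target
embeddings. In particular, $\OO_{\ge n+1}[\tgt^{-1}]\simeq\Lambda_{1,n}$ for
all $n\ge1$.
\end{corollary}

\begin{proof}
This functor inverts the target embeddings, and it is the composite
$\tau\tau\theta_2$ of three localisations. A presheaf inverting the target
embeddings descends along $\theta_2$, by Theorem~\ref{th:main} for $M^{(2)}$.
It then descends twice along $\tau$ by Proposition~\ref{prop:step}, since the
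morphisms $a_\xi$ of $\Omega_2$ and of $\Omega_1$ are images of target
embeddings of $\OO^M_{\ge2}$.
\end{proof}

\subsection{The nerve theorem}

Let $\EE$ be an $\infty$-category with finite limits.

\begin{definition}[Opetopic algebra in $\EE$]
For $k\ge1$, let $\Alg^M_k(\EE)$ consist of the \emph{Segal} presheaves
$Z:\Lambda_k^\op\to\EE$. These are the presheaves whose value at each tree
$T\in\Omega_{k-1}$ is the limit of their values at the corollas and edges of
$T$. Let $\Alg^M_0(\EE)\subseteq\Alg^M_1(\EE)$ consist of those $Z$ for which
$Z(\ytr_b)\to\prod_pZ(\itr_{\src_pb})$ is an equivalence for every operation
$b$ of $M$. We write $\Alg_{k,n}(\EE)$ when $M=\ZZ^{n-k}$.
\end{definition}

For sets this gives $\Alg_{k,n}$. When $k\ge1$, that is the nerve theorem for
monads with arities \cite[\S4.4]{HL1}. When $k=0$, it is the description of an
$M$-algebra by its monad of elements over $M$. For spaces, $\Alg_{1,1}(\Spc)$
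and $\Alg_{1,2}(\Spc)$ consist of the Segal spaces of \cite{Rezk} and the
planar version of the dendroidal Segal spaces of \cite{CM}.

\begin{theorem}[Nerve theorem with arbitrary coefficients]\label{th:nerve}
For every $k\ge0$, restriction along $h_{\max(k,1)}$ identifies
$\Alg^M_k(\EE)$ with the $\EE$-valued presheaves on $\OO^M$ that are Segal
above $k$. Consequently, for $0\le k\le n$, the $\infty$-category
$\Alg_{k,n}(\EE)$ is equivalent to that of $\EE$-valued presheaves on $\OO$
which invert $\mathsf A_{k,n}$.
\end{theorem}

\begin{proof}
Let $\dim\omega=m\ge2$, and suppose that $X$ inverts the spine inclusions of
dimension $m-1$. Then both maps
\[
X(\tgt\omega)\longrightarrow X(S[\tgt\omega])\longleftarrow X(S[\omega])
\]
are equivalences, the second by Lemma~\ref{lem:spines}(3). So $X$ inverts the
spine inclusion of $\omega$ if and only if it inverts its target embedding. The
members of $\WW_k$ that are not target embeddings are spine inclusions of
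dimension $k+1$. By induction on $m$, it follows that $X$ is Segal above $k$ if
and only if it is $\WW_k$-local and inverts the spine inclusions of dimension
$k+1$.

Let $k\ge1$. By Theorem~\ref{th:main}, the $\WW_k$-local presheaves are the
presheaves $h_k^*Z$. By Lemma~\ref{lem:spines}(2), the remaining condition says
that $Z$ is Segal. The case $k=0$ follows from the case $k=1$ by imposing the
spine condition in dimension $1$.

Finally, the presheaves on $\OO$ that are terminal below dimension $n-k$ are
the right Kan extensions of presheaves on $\OO_{\ge n-k}$. For these, $X(K)$
can be computed after restricting $X$ and $K$ to $\OO_{\ge n-k}$. This gives
the last statement.
\end{proof}

\begin{corollary}\label{cor:quillen}
Let $1\le k\le n$. Give simplicial presheaves on $\OO_{\ge n-k}$ and on
$\Lambda_{k,n}$ their projective model structures, and take the left Bousfield
localisation of the first at $\WW$. Then restriction along $h$ is a right
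Quillen equivalence. It remains so after any further left Bousfield
localisation at corresponding sets of maps, such as those imposing the Segal
and completeness conditions.
\end{corollary}

\begin{proof}
Restriction is right Quillen, and on underlying $\infty$-categories it is the
equivalence of Theorem~\ref{th:main}. The Segal conditions correspond by
Theorem~\ref{th:nerve}.
\end{proof}

\subsection{Optimal dimension bounds}

\begin{theorem}\label{th:sharp}
Let $r\ge0$, and let $\EE$ have finite limits and $r$-truncated mapping spaces.
Restriction of $\EE$-valued presheaves from $\OO^M$ to $\OO^M_{\le m}$ is an
equivalence
\begin{enumerate}
\item on presheaves that are Segal above $k$, if $k\ge0$ and $m\ge k+r+2$;
\item on $\WW_k$-local presheaves, if $k\ge1$ and $m\ge k+r+3$.
\end{enumerate}
Suppose that $M$ has a colour and that $\EE$ is the $\infty$-category of
$r$-types. Then restriction is not essentially surjective for
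$k+1\le m\le k+r+1$ in case (1), nor for $k+2\le m\le k+r+2$ in case (2).
\end{theorem}

For $M=\ZZ^{n-k}$, dimension $k$ in $\OO^M$ is dimension $n$ in $\OO$. This
gives the table of the introduction.

\begin{proof}
The equivalences follow from Proposition~\ref{prop:cosk}. For the rest, we
construct a presheaf of $r$-types on $\OO^M_{\le m}$, of the required kind,
that does not extend to any $\WW_k$-local presheaf of spaces. After decreasing
$r$, we may assume that $m=k+r+1$ in case (1) and $m=k+r+2$ in case (2).

\emph{The obstruction.} Let $X\in\PP(\OO^M)$ be $\WW_k$-local and let
$\dim\phi\ge k$. We have
$\partial O[\ytr_\phi]=O[\phi]\sqcup_{\partial O[\phi]}O[\phi]$. The map from
this boundary to $O[\itr_\phi]$ factors through $O[\ytr_\phi]$. Because
$\tgt\src=\tgt\tgt$, it also factors through the fold map onto $O[\phi]$. Since
$X$ inverts both $\ytr_\phi\to\itr_\phi$ and $\phi\to\itr_\phi$, we find that
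\begin{equation}\label{eq:diagonal}
b_{\ytr_\phi}\text{ is equivalent, over its codomain, to the diagonal of }b_\phi .
\end{equation}

\emph{A presheaf of groups.} We choose a presheaf $G$ of abelian groups on
$\OO^M$ and an opetope $\phi_0$ of dimension $m-1-r$, with two properties.
First, the Eilenberg--Mac Lane presheaf $X=K(G,r)$ is Segal above $k$ in case
(1), and $\WW_k$-local in case (2). Second, some non-zero element of
$G(\phi_0)$ vanishes on all proper faces of $\phi_0$.

In case (1), assign to $T\in\Omega_k$ the group of integer-valued functions on
its edges for which, at each node, the output is the sum of the inputs. Such a
function is freely determined by its values on the leaves. Grafting gives a
pullback of these groups along evaluation at a leaf, which is surjective, so
$K(-,r)$ preserves this pullback. We thus get an object of
$\Alg_0^{M^{(k)}}(\Spc)$. Let $G$ be the restriction of this presheaf of groups
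along $\theta_k$, extended by zero below dimension $k$. Then $X$ is Segal above
$k$ by Theorem~\ref{th:nerve}, and any $k$-opetope serves as $\phi_0$.

In case (2), let $\phi_0\in\Omega_{k-1}$ be a linear tree with two nodes
decorated by identities. Let $G(\omega)$ be the group of functions
$\Lambda_k(\phi_0,h_k\omega)\to\mathbb Z$. The tree $\phi_0$ has three edges,
so its identity does not factor through a unary corolla. The characteristic
function of the identity therefore vanishes on all proper faces.

\emph{The twist.} Let $F_\phi$ be the fibre of $b_\phi$ over zero. The space
$X(\partial O[\phi_0])$ is $r$-truncated with $r$-th homotopy group
$G(\partial O[\phi_0])$. So the second property gives $\pi_rF_{\phi_0}\ne0$. By
\eqref{eq:diagonal}, $F_{\ytr_\phi}$ is the loop space of $F_\phi$. Applying
$\ytr$ to $\phi_0$ a total of $r$ times, we get an $(m-1)$-opetope $\phi$ and a
point $a\in F_\phi$ outside the component of zero.

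Translation by $a$ is an automorphism $\alpha$ of $X(\phi)$ over
$X(\partial O[\phi])$. Define $X'$ on $\OO^M_{\le m}$ to agree with $X$, except
that at the top-dimensional opetope $\ytr_\phi$ its value and matching map are
\[
(\mathrm{id},\alpha):X(\phi)\longrightarrow
X(\phi)\times_{X(\partial O[\phi])}X(\phi).
\]
Both face maps are still equivalences, so $X'$ is still Segal above $k$,
respectively $\WW_k$-local. Over zero, this matching map meets the component of
$(0,a)$ in $F_\phi\times F_\phi$, which the diagonal does not. By
\eqref{eq:diagonal}, $X'$ has no $\WW_k$-local extension.
\end{proof}

\begin{remark}
Take $r=0$ in case (2). Then $\OO_{n-k,n+3}\to\Lambda_{k,n}$ is a localisation
in the sense of ordinary categories. The functor
$\dot h:\OO_{n-k,n+2}\to\Lambda_{k,n}$ is not one, at any class of morphisms.
Indeed, the presheaf $X'$ inverts everything that $X$ does, and hence
everything that $\dot h$ does, but it does not descend.
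\end{remark}

\section{Opetopic sets as a homotopy theory}\label{sec:sets}

We now return to presheaves of sets. The point of this section is that a
suitably fibrant simplicial presheaf is locally equivalent to its presheaf of
vertices.

\subsection{Hypercovers}

\begin{definition}[Hypercover]
A map $U\to X$ in $\PP(\OO^M)$ is a \emph{hypercover} if, for every $\omega$,
the map
$U(\omega)\to X(\omega)\times_{X(\partial O[\omega])}U(\partial O[\omega])$ is
surjective on components.
\end{definition}

As for simplicial hypercovers \cite[\S6.5.3]{HTT}, we filter by relative
coskeleta. The simplicial argument uses degeneracies, and here these are
supplied by Theorem~\ref{th:main}.

\begin{proposition}\label{prop:hyper}
Let $k\ge0$ and let $X$ be $\WW_k$-local. A hypercover $U\to X$ which is an
equivalence in dimensions $<k$ is a $\WW_k$-equivalence.
\end{proposition}

\begin{proof}
Equivalences of presheaves are detected by maps into truncated presheaves. So
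it suffices to show that $\Map(-,F)$ inverts $U\to X$ for every truncated
$\WW_k$-local $F$. Let $\cosk_l$ be the $l$-coskeleton, with $\cosk_{-1}=1$,
and put $U^l=X\times_{\cosk_lX}\cosk_lU$. Then $U^{k-1}\simeq X$, and
$U\to U^l$ is an equivalence in dimensions $\le l$. By
Proposition~\ref{prop:cosk}(2), $\Map(-,F)$ inverts $U\to U^l$ for large $l$.
It remains to treat $U^l\to U^{l-1}$ for $l\ge k$.

By \eqref{eq:mate}, an $l$-coskeletal presheaf is $\WW_{l+1}$-local. So
$U^l$, $U^{l-1}$ and $F$ are all $\WW_{l+1}$-local. By Theorem~\ref{th:main},
the map $U^l\to U^{l-1}$ comes from a map $V\to Z$ in $\PP(\Lambda_{l+1})$.
Moreover $F$ comes from a presheaf inverting the set $\mathsf{Act}$ of active
morphisms of $\Omega_l$. We show that $V\to Z$ is an
$\mathsf{Act}$-equivalence. As colimits are universal, it suffices to treat its
base changes to representables. Over an opetope of dimension $<l$, the base
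change is an equivalence.

Consider the base change to a tree $T\in\Omega_l$, viewed as a presheaf $V_T$
on $\Lambda_{l+1}/T$. It is contractible on opetopes of dimension $<l$. Its
value $E_e$ at an edge $e$ of $T$ is non-empty, by the hypercover condition.
For an $(l+2)$-opetope $R$, the $l$-skeleton of $O[R]$ arises from its
$(l-1)$-skeleton by attaching one cell for each edge of $R$. Hence $V_T$ is the
right Kan extension of the family $(E_e)$:
\[
V_T(f:R\to T)\simeq\prod_eE_e^{\,f^{-1}(e)}.
\]

Incomparable edges of $R$ are distinct leaves of some subtree, so they have
distinct images. Thus $f^{-1}(e)$ is linearly ordered. We get a functor $c_e$
from $\Lambda_{l+1}/T$ to the category $\Delta_+$ of finite linear orders,
which takes the value $\emptyset$ on opetopes of dimension $<l$. Then
$V_T=\prod_ec_e^*\check C(E_e)$, where $\check C(E)$ is the presheaf
$I\mapsto E^I$ on $\Delta_+$.

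For non-empty $E$, the restriction of $\check C(E)$ to $\Delta$ has
contractible realisation. So $\check C(E)$ is a colimit of representables
$y[q]$ with $q\ge0$, indexed by a weakly contractible $\infty$-category.
Therefore $V_T$ is a weakly contractible colimit of presheaves
$\prod_ec_e^*y[q_e]$.

Let $T_q\to T$ be the active morphism obtained by inserting $q_e$ identity
nodes on each edge $e$. A lift of $f:R\to T$ to $T_q$ is a lift of its edge
function, subject to one inequality for each node that $f$ sends to a single
edge. It is thus a family of monotone maps $f^{-1}(e)\to[q_e]$. A map from an
opetope of dimension $<l$ lifts uniquely, since $\tau$ sends active morphisms
to identities. So $T_q\to T$ represents $\prod_ec_e^*y[q_e]$. Our base change
is therefore a colimit of maps $y(T_q)\to y(T)$, and these lie in
$\mathsf{Act}$.
\end{proof}

\subsection{Models in presheaves of sets}

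\begin{theorem}\label{th:sets}
Let $k\ge0$. Let $\mathsf L\supseteq\WW_k$ be a set of maps in $\PP(\OO^M)$,
all of which are equivalences in dimensions $<k$. Let $\mathcal D$ consist of
the $\mathsf L$-local presheaves whose values in dimensions $<k$ are discrete.
Then the reflection restricts to a localisation $\Psh(\OO^M)\to\mathcal D$.
\end{theorem}

\begin{proof}
Give simplicial presheaves on $\OO^M$ the Reedy model structure, localised at
$\mathsf L$. Its weak equivalences are levelwise weak equivalences in
dimensions $<k$. So the full subcategory $\mathcal M$ of presheaves that are
homotopy discrete in these dimensions is closed under weak equivalences. By
Dwyer and Kan \cite{DK1,DK2}, the localisation of such a subcategory of a model
category embeds fully faithfully in the localisation of the whole. Hence the
localisation of $\mathcal M$ is $\mathcal D$.

We construct a natural weak equivalence $X\to RX$ on $\mathcal M$ in three
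steps. First take a functorial fibrant replacement. Next push out along the map
from its $(k-1)$-skeleton to the levelwise $\pi_0$ of that skeleton. Finally,
by induction on the dimension starting at $k$, factor each matching map
functorially as an anodyne map followed by a Kan fibration. The last two steps
are levelwise weak equivalences. So $RX$ is $\mathsf L$-local, Reedy fibrant,
and strictly discrete in dimensions $<k$.

Let $U=(RX)_0$ be its presheaf of vertices. By Reedy fibrancy, the pullback
\[
RX(\omega)\times_{RX(\partial O[\omega])}U(\partial O[\omega])
\]
may be computed strictly, and its set of vertices is $U(\omega)$. Thus
$U\to RX$ is a hypercover, and it is a weak equivalence by
Proposition~\ref{prop:hyper}. We obtain natural weak equivalences
$X\to RX\leftarrow(RX)_0$. If $X$ is a presheaf of sets, the first of these
factors naturally through the second. So $X\mapsto(RX)_0$ is a homotopy inverse
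of the inclusion of relative categories $\Psh(\OO^M)\to\mathcal M$.
\end{proof}

By a \emph{planar $\infty$-operad} we mean a complete dendroidal Segal space
over the nerve of the associative operad $\ZZ^1$.

\begin{corollary}\label{cor:sets}\leavevmode
\begin{enumerate}
\item The functor $\theta_!:\Psh(\OO^M_{\ge2})\to\PP(\Omega^M)$ is a
localisation. In particular, $\Psh(\OO_{\ge2})$ models all simplicial spaces.
\item For $0\le k\le n$, the category $\Psh(\OO_{\ge n-k})$ localises to the
full subcategory of $\Alg_{k,n}(\Spc)$ on the algebras that are discrete in
dimensions $<n$.
\item The functor $h_!$, followed by reflection onto complete Segal objects,
exhibits $\infty$-categories as a localisation of $\Psh(\OO)$, and planar
$\infty$-operads as a localisation of $\Psh(\OO_{\ge1})$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the theorem to $M^{(2)}$ with $k=0$, letting $\mathsf L$ consist
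of $\WW_0$ and all target embeddings, and use Corollary~\ref{cor:targets}.

For (2), take $M=\ZZ^{n-k}$, let $\mathsf L$ consist of $\WW_k$ and the spine
inclusions of dimension $\ge k+1$, and use Theorem~\ref{th:nerve}. These maps
are bijective in dimensions $<k$ by Lemma~\ref{lem:spines}.

For (3), choose $\mathsf L\supseteq\WW_1$ whose local objects correspond to the
complete Segal objects. Repeat the proof of the theorem with $\mathcal M$ the
whole model category and $R$ a fibrant replacement. We only need to know that
$U=(RX)_0\to RX$ is an $\mathsf L$-equivalence. Factor it through
$U^0=RX\times_{\cosk_0RX}\cosk_0U$, which is Segal above $1$. The map
$U\to U^0$ is a hypercover and an equivalence in dimension $0$, so
Proposition~\ref{prop:hyper} applies to it. The map $U^0\to RX$ corresponds to
a fully faithful and essentially surjective map of Segal objects. Such a map is
a weak equivalence for the complete Segal model structure, by
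\cite[Theorem~7.7]{Rezk} in the simplicial case and by \cite[Chapter~12]{HM} in
the dendroidal case.
\end{proof}

\begin{remark}
The weak equivalences in (3) do not belong to any model structure whose
cofibrations are the monomorphisms. The fold map from two points to one point
has the right lifting property against all monomorphisms of opetopic sets, but
it is not a weak equivalence.
\end{remark}

\section{Symmetric operads}\label{sec:symmetric}

Baez and Dolan consider opetopes over an arbitrary symmetric operad. Such an
operad need not be a polynomial monad, but each tree in it generates one. This
is enough to extend the localisation theorem.

\subsection{Symmetric opetopes}

\begin{definition}[Symmetric opetope]
Let $T$ be a tree. An opetope $x\in\OO^{T^\star}$ is \emph{generic} if
$\theta x$ is the $T^\star$-tree $\mathrm{id}_{T^\star}$. The objects of
$\OO^\Sigma$ are the pairs $(T,x)$ with $x$ generic. A morphism
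$(T,x)\to(T',x')$ consists of $f:T\to T'$ in $\Omega$ and $g:f(x)\to x'$ in
$\OO^{T'^\star}$. Let $\WW^\Sigma$ be the set of morphisms with $g\in\WW_1$.
The category $\OO^\Sigma$ projects to $\Omega$. For a dendroidal space
$P\in\PP(\Omega)$, put $\OO^P=\OO^\Sigma\times_\Omega\Omega_{/P}$.
\end{definition}

The objects of $\OO^P$ of dimension $0$, $1$ and $2$ are the colours, the
operations and the trees of $P$. The next lemma shows that the notation agrees
with our earlier one.

\begin{lemma}\label{lem:symmetric}
If $P$ is the dendroidal nerve of a polynomial monad $M$, then
$(T,x,u:T^\star\to M)\mapsto u(x)$ is an equivalence $\OO^P\to\OO^M$ over
$\Omega^M$. The preimage of $\WW_1$ under it is the preimage of $\WW^\Sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:theta}(3) applied to $u$, an object of $\OO^{T^\star}$ is an
opetope $\omega\in\OO^M$ together with a morphism $\theta\omega\to u$. It is
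generic exactly when this morphism is invertible. So $\OO^P$ is the category of
triples $(\omega,u,\theta\omega\cong u)$, and its projection to $\OO^M$ is an
equivalence. The last claim holds because morphisms of polynomial monads
preserve and reflect membership in $\WW_1$.
\end{proof}

\subsection{The symmetric localisation theorem}

Each $T\to P$ induces a functor $\OO^{T^\star}\to\OO^P$. Call a presheaf on
$\OO^P$ \emph{Segal} if its restriction along each of these functors is Segal
above $1$.

\begin{theorem}\label{th:symmetric}
For every dendroidal space $P$, and in particular for every symmetric operad or
$\infty$-operad, the projection $\OO^P\to\Omega_{/P}$ is a localisation at the
preimage of $\WW^\Sigma$. It identifies the Segal presheaves on the two sides,
with values in any $\infty$-category with finite limits. In particular
$\Omega$ is a localisation of $\OO^\Sigma$, and dendroidal Segal spaces are the
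Segal presheaves of spaces on $\OO^\Sigma$.
\end{theorem}

\begin{proof}
The slice of $\Omega_{/P}$ over an object $T\to P$ is $\Omega^{T^\star}$. By
Lemma~\ref{lem:symmetric}, the base change of the projection to this slice is
$\theta^{T^\star}$, which is a localisation at $\WW_1$ by
Theorem~\ref{th:main}. It follows that the projection is essentially surjective
and inverts the preimage of $\WW^\Sigma$. By the last part of
Lemma~\ref{lem:criterion}, it is a localisation. Locality and both Segal
conditions can be checked on these slices, where Theorem~\ref{th:nerve}
applies.
\end{proof}

\appendix

\section{Deferred proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:lifts}]
Naturality is clear, and we prove bijectivity by induction using
\eqref{eq:target}. If $\xi=\itr_b$, both sets consist of the lifts of $b$.

Let $\xi=\xi'\circ_l\ytr_\mu$. A lift of $\xi$ consists of a lift of $\xi'$ and
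a lift $\tilde\mu$ of $\mu$ whose target is the colour of the leaf $l$. By
induction, this amounts to a lift of $\tgt\xi'$ and a lift $\tilde\mu$ whose
target decorates the node $l$. Substitution is a bijection from such pairs to
the lifts of $\tgt\xi=(\tgt\xi')\subst_l\mu$. Its inverse takes the subtree
lying over $\mu$, together with the result of contracting that subtree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spines}]
(1) The cell $\tgt\omega$ has maximal dimension in $\partial O[\omega]$, so it
is attached to its complement along its boundary.

(2) The case $m=1$ is clear, so let $m\ge2$. Let $S'$ be the colimit in the
statement, and $X$ an opetopic set. A map $S'\to X$ is a \emph{labelling} of
the tree $\omega$: it assigns cells of $X$ to the nodes and edges, so that the
faces of the label of a node are the labels of the adjacent edges. By the
presentation of $\OO^M$, a map $\partial O[\omega]\to X$ is a labelling
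together with a cell of shape $\tgt\omega$, whose faces are the labels of the
leaves and the root.

We claim that, in any labelling, the labels of the leaves and the root define a
map $\partial O[\tgt\omega]\to X$. Granting this, we have
$\partial O[\omega]=S'\sqcup_{\partial O[\tgt\omega]}O[\tgt\omega]$. So $S'$ is
the complement of the cell $\tgt\omega$, as required.

For $m=2$ the claim is vacuous. For $m\ge3$ we use induction on the tree
$\omega$. If $\omega=\itr_\phi$ has label $x$, then $x$ and its faces label
$\ytr_\phi$, and $x$ itself is the required cell of shape $\tgt\ytr_\phi$. Let
$\omega=\omega'\circ_l\ytr_\psi$, and let $x$ label the new node. By induction
we have a map $\partial O[\tgt\omega']\to X$. In particular we have a labelling
of $\tgt\omega'$, in which the node $l$ carries $\tgt x$. The boundary of $x$
gives a labelling of $\psi$ whose leaves and root carry the faces of $\tgt x$.
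Substituting it for the node $l$ gives a labelling of
$\tgt\omega=(\tgt\omega')\subst_l\psi$, with unchanged labels on its leaves and
root. This proves the claim.

(3) For $\omega=\itr_\phi$ the map is the identity of $O[\phi]$. For
$\omega=\omega'\circ_l\ytr_\psi$, the substitution of labellings just described
gives an isomorphism
\[
K:=S[\tgt\omega]\sqcup_{S[\psi]}O[\psi]\;\cong\;
S[\tgt\omega']\sqcup_{O[\tgt\psi]}O[\psi].
\]
Its inverse contracts $\psi$ and labels the new node by $\tgt x$. (For $m=2$,
both sides are the sum of $O[\psi]$ and the representables at the inputs of
$\tgt\omega'$ other than $l$.) By (2),
$S[\omega]=S[\omega']\sqcup_{S[\tgt\omega']}K$. So
$S[\tgt\omega]\to K\to S[\omega]$ is a pushout of the spine inclusion of
$\psi$, followed by a pushout of $S[\tgt\omega']\to S[\omega']$. We conclude by
induction. The second assertion follows because a spine inclusion of dimension
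$j$ is bijective in dimensions $\le j-2$.

It remains to see that these are colimits of presheaves of spaces. A pushout of
sets is a homotopy pushout as soon as one leg is injective. This settles (1)
and (3). For (2), consider the span
$S[\omega']\leftarrow O[\tgt\psi]\to O[\psi]$ one dimension at a time. In
dimensions $\ge m-2$ its apex has at most one cell. In dimensions $\le m-4$ the
right leg is bijective by (3). In dimension $m-3$, the left leg is the
composite
\[
O[\tgt\psi]\longrightarrow S[\tgt\omega']\longrightarrow S[\omega'].
\]
In this dimension the first map includes the edges adjacent to the node $l$
among all the edges of $\tgt\omega'$. The second map is injective by (3). So in
every dimension one of the two legs is injective.
\end{proof}

\end{document}
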